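\documentclass[draftcls,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}

\newcommand{\EndExample}{\hfill$\square$}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ddfrac}[2]{{\frac{\ud #1}{\ud #2}}}
\newcommand{\KLD}[2]{{\mathrm{D}({#1}\,\|\,{#2})}}

\begin{document}

\title{Data Fusion Trees of Unbounded Height:\\ When Does Architecture Matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study decentralized Neyman-Pearson detection in a large tree network of arbitrary height, with conditionally i.i.d.\ observations and a finite message alphabet. Tay, Tsitsiklis and Win showed that a tree of bounded height attains the error exponent of the parallel configuration if almost all of its nodes are leaves and, under a mild assumption, only then. We give a necessary and sufficient condition for all trees. It involves only the tree and the alphabet size, and for 1-bit messages it reduces to a condition on a sum along the paths from the leaves to the root. If a fraction $\delta\to0$ of the nodes are not leaves, the parallel exponent is attained up to height $o(1/\delta)$ with two symbols, and up to height $e^{o(1/\delta)}$ with three or more. Both thresholds are sharp. We also show that three symbols give exponential decay of the Type II error probability in complete trees of any degree, whereas no finite alphabet does so in a tandem, or in certain trees in which leaves dominate.
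\end{abstract}

\section{Introduction}\label{sect:Intro}

The asymptotic theory of Neyman-Pearson detection in tree networks has so far required the height of the tree to be bounded, or nearly so. We remove this requirement, and determine which trees perform as well as a network in which every sensor reports directly to the fusion center.

Decentralized detection was introduced by Tenney and Sandell \cite{TenSan:81}; see \cite{Tsi:93} for a survey. Tsitsiklis \cite{Tsi:88} found the optimal error exponent of the parallel configuration. The work closest to ours is that of Tay, Tsitsiklis and Win \cite{TTW:08}. For trees of bounded height, they proved that the Type II error probability decays exponentially, and that the parallel exponent is attained if the fraction $\delta$ of non-leaf nodes tends to zero. For relay trees, they proved the converse under an assumption that quantization loses information. They remarked that their method extends to heights of order $\log\log(1/\delta)$, and left the general case open. They also conjectured that the decay can be sub-exponential in a tall tree, even if $\delta\to0$ \cite[Section V-E]{TTW:08}.

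Work on taller trees has mostly concerned the Bayesian error probability, which behaves differently already at bounded height \cite{TTW:09}. It decays sub-exponentially in a tandem with 1-bit messages \cite{TTW:tandem}; see \cite{Tay:thesis} for a Neyman-Pearson version with restricted strategies. Kanoria and Montanari \cite{KanMon:11} proved sub-exponential decay in regular trees of fixed degree, for 1-bit messages, and for larger alphabets when all relays use the same irreducible rule. Zhang \emph{et al.} \cite{Zha:binary,Zha:nonbinary,Zha:social} obtained decay rates for several fusion rules in such trees. We are not aware of an earlier characterization for general trees.

In this paper, we show that a tree attains the parallel exponent exactly when it can solve a counting problem: groups of leaves raise rare, independent alarms, and the root must compute an upper bound on the number of leaves involved that is usually small. The distributions of the observations play no part in this condition. For 1-bit messages, we reduce it to a sum along paths. For every alphabet size, we find the largest height at which the condition $\delta\to0$ remains sufficient. The answer is $o(1/\delta)$ for two symbols and $e^{o(1/\delta)}$ for three, and additional symbols do not improve on it. Finally, we prove sub-exponential decay for tandems and for some trees with $\delta\to0$, with arbitrary strategies over any finite alphabet, which confirms the conjecture above.

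Several of our tools have antecedents. Giving up a small part of the Type II exponent at a relay, in exchange for a smaller Type I error probability, is the mechanism of \cite{TTW:08}. Relaying counts over several levels appears in \cite{Zha:nonbinary}. Labeling a state by the largest count that can produce it, and summing such labels to form a potential, come from the worst-case lower bounds for approximate counting of Ajtai \emph{et al.} \cite{Ajt:22} and Wang \cite{Wan:24}. Our Lemma \ref{lemma:thin} is a version of that argument for random inputs.

Section \ref{sect:Formulation} describes the model. Section \ref{sect:NP} contains examples, the assumptions, and the main theorem. Section \ref{sect:Rounding} relates detection to counting, Section \ref{sect:Optimal} completes the proof of the theorem, and Section \ref{sect:Conclusion} concludes. The longer proofs are in the Appendix.

\section{Problem Formulation}\label{sect:Formulation}

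We use the model of \cite{TTW:08}. There are two hypotheses $H_0$ and $H_1$, with probability measures $\P_0,\P_1$ and expectations $\E_0,\E_1$. Under $H_j$, the observations $X_v$ of the sensors are i.i.d.\ with law $\P_j^X$. All logarithms are natural unless a base is shown.

\subsection{Tree Networks}

Let $T_n$ be a tree with $n$ nodes and height $h_n$, with arcs directed towards the root $f$. The index $n$ ranges over an infinite set of integers, and is usually suppressed. A node is \emph{below} $v$ if its path to $f$ contains $v$. Let $l(v)$ be the number of leaves below $v$, and let $l=l(f)$. We assume that $l\to\infty$, and that $l(v)\geq2$ for every non-leaf node $v$.\footnote{The second condition is Assumption 4(a) in \cite{TTW:08}. If almost all nodes are leaves, it can be enforced by deleting $o(n)$ nodes.}

The leaves that are immediate predecessors of $v$ form the \emph{cluster} of $v$, whose size we denote by $m(v)$. The set of the other immediate predecessors is $C(v)$. Let $A$ be the set of nodes with $m(v)\geq1$, and let $B\subset A$ be the set of non-leaf nodes with $C(v)=\emptyset$. We define
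$$
\delta_n=\frac{|A|}{l},\qquad z=\liminf_{n\to\infty}\frac ln,\qquad
\chi_n=\max_{N\geq1}\frac Nl\,\big|\{v \text{ non-leaf}: l(v)\geq N\}\big|.
$$
Since $|A|\leq n-l\leq h|B|$, the condition $z=1$ implies $\delta_n\to0$, and the two are equivalent for bounded height. At any given depth, at most $l/N$ nodes have $l(v)\geq N$, so that $1\leq\chi\leq h$. The parameter $\chi$ can be much smaller than the height: it is at most 2 for every complete $d$-ary tree.

\subsection{Strategies}

Each leaf $x$ transmits $\gamma_x(X_x)$, where $\gamma_x$ belongs to a fixed set $\Gamma$ of measurable maps, with arbitrary ranges. Each non-leaf node $v\neq f$ transmits one of $K$ symbols, where $2\leq K<\infty$ is fixed. Its message $Y_v$ may be any function of $X_v$ and of the messages it receives, and the function may depend on $v$ and $n$. The root makes a decision $Y_f\in\{0,1\}$ based on its incoming messages. We say that it \emph{accepts} if $Y_f=0$. A \emph{relay strategy} uses only the observations at the leaves. As in \cite{TTW:08}, strategies are deterministic.

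\section{The Neyman-Pearson Problem}\label{sect:NP}

Fix $\alpha\in(0,1)$, and call a strategy \emph{admissible} if $\P_0(Y_f=1)\leq\alpha$. Let $\beta^*(T_n)$ and $\beta_R^*(T_n)$ be the infima of $\P_1(Y_f=0)$ over admissible strategies and admissible relay strategies, respectively, and let
$$
g^*=\limsup_{n\to\infty}\frac1n\log\beta^*(T_n),\qquad
g_R^*=\limsup_{n\to\infty}\frac1l\log\beta_R^*(T_n).
$$
Write $\P_j^\gamma$ for the law of $\gamma(X)$ under $H_j$, and $\KLD{\cdot}{\cdot}$ for the Kullback-Leibler divergence. Under Assumptions \ref{assumpt:Equiv}-\ref{assumpt:Moment} below, the exponent of the parallel configuration is \cite{Tsi:88}
$$
g_P^*=-D,\qquad\text{where } D=\sup_{\gamma\in\Gamma}\KLD{\P_0^\gamma}{\P_1^\gamma}.
$$
A parallel configuration can simulate any relay strategy, so
\begin{equation}\label{eq:basic}
g_P^*\leq g_R^*,\qquad g^*\leq z g_R^*.
\end{equation}

\subsection{Motivating Examples}

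A cluster of $m$ leaves can run a test whose Type II exponent is close to $g_P^*$, and whose false alarm probability is $e^{-\eta m}$ for a small $\eta>0$. The difficulty lies in combining many such tests.

\begin{Example}\label{eg:comb}
A \emph{comb} is a path of $L$ non-leaf nodes, each with a cluster of $m$ leaves. If every node reports whether some alarm has occurred so far, the Type I error probability is at most $Le^{-\eta m}$. Hence the parallel exponent is attained when $m/\log L\to\infty$. We will see that when $m/\log L\to0$, the exponent is zero, for every $K$.\EndExample
\end{Example}

\begin{Example}\label{eg:binary}
Attach $m$ leaves to each bottom node of a complete binary tree of height $H$. The same strategy works when $m/H\to\infty$, and we will see that one bit cannot do better. With three symbols, a subtree can count its alarms up to two, and ignore a single one. This roughly squares the false alarm probability, and wastes only a small part of the subtree. Repeating this step at increasing scales attains the parallel exponent whenever $m\to\infty$, however large $H$ is.\EndExample
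\end{Example}

\subsection{Assumptions}

The following are Assumptions 1, 2 and 4(b) of \cite{TTW:08}. The first two are in force throughout.

\begin{Assumption}\label{assumpt:Equiv}
The measures $\P_0^X$ and $\P_1^X$ are equivalent, and $D>0$.
\end{Assumption}

\begin{Assumption}\label{assumpt:Moment}
$\E_0\big[\log^2\ddfrac{\P_1^X}{\P_0^X}\big]<\infty$.
\end{Assumption}

The third is used only to show that $\delta_n\to0$ is necessary. Some such assumption is needed, because a node with few leaves might otherwise lose no information.

\begin{Assumption}\label{assumpt:Loss}
For every $k\geq2$, there is a $D'<kD$ with the following property. For all $\gamma_1,\ldots,\gamma_k\in\Gamma$, the divergence of the $H_0$-law from the $H_1$-law of any $K$-valued function of $(\gamma_1(X_1),\ldots,\gamma_k(X_k))$ is at most $D'$.
\end{Assumption}

\subsection{Main Results}

An \emph{alarm pattern} is a vector $\xi\in\{0,1\}^A$, and its \emph{weight} is $w(\xi)=\sum_v m(v)\xi_v$. (We set $\xi_v=0$ for $v\notin A$.) For $\eta>0$, let $\P^\eta$ be the law under which the $\xi_v$, $v\in A$, are independent and equal to 1 with probability $e^{-\eta m(v)}$.

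\begin{Definition}[Rounding scheme]
A $K$-level rounding scheme assigns to every non-leaf node $v$ a set $\Theta_v\subset[0,l(v)]$ of at most $K$ numbers, including $l(v)$. Given $\xi$, it computes
$$
W_v=\min\Big\{\theta\in\Theta_v:\ \theta\geq m(v)\xi_v+\sum_{u\in C(v)}W_u\Big\}.
$$
We let $\rho_K(T,\eta)$ be the infimum of $\E^\eta[W_f]/l$ over all such schemes.
\end{Definition}

Thus $W_f$ is nondecreasing in $\xi$, and $w(\xi)\leq W_f\leq l$.

\begin{Definition}[Path sum]
Assign a threshold $t_v\geq0$ to every non-leaf node. For a leaf $x$ with path $x=v_0,v_1,\ldots,v_k=f$, let
\begin{equation}\label{eq:Phi}
b_j=1+\Big\lfloor\frac{t_{v_j}}{l(v_{j-1})}\Big\rfloor,\qquad
\Phi_t(x)=\sum_{j=1}^k\frac{\log\big(l(v_j)/l(v_{j-1})\big)}{b_1b_2\cdots b_j}.
\end{equation}
We let
$$
\Psi(T)=\inf_t\ \frac1l\Big(\sum_v t_v+\sum_{x\text{ leaf}}\min\{1,\Phi_t(x)\}\Big).
$$
\end{Definition}

To interpret (\ref{eq:Phi}), think of a node $v$ that ignores alarms until they account for more than $t_v$ leaves. This wastes up to $t_v$ observations, but it multiplies the false alarm exponent of a predecessor by $b_j$. The numerators are the amounts by which this exponent falls when subtrees merge.

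\begin{Theorem}\label{thm:Main}
Let $(T_n)$ be any sequence of trees, and suppose that Assumptions \ref{assumpt:Equiv}-\ref{assumpt:Moment} hold.
\begin{enumerate}[(i)]
\item\label{MR:iff} Suppose that $\delta_n\to0$ or that Assumption \ref{assumpt:Loss} holds. Then $g_R^*=g_P^*$ iff
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\rho_K(T_n,\eta)=0\quad\text{for every }\eta>0.
\end{equation}
If $z=1$, then (\ref{eq:crit}) is also equivalent to $g^*=g_P^*$.
\item\label{MR:bit} For $K=2$, condition (\ref{eq:crit}) is equivalent to $\Psi(T_n)\to0$.
\item\label{MR:height} We have $g_R^*=g_P^*$ if $\delta_n\min\{h_n,\log n\}\to0$. For $K\geq3$, it suffices that $\delta_n\log(1+\chi_n)\to0$, and in particular that $\delta_n\log(1+h_n)\to0$. These conditions on the height are sharp for $K=2$ and for every $K\geq3$, respectively.
\item\label{MR:decay} If $K\geq3$ and $\chi_n$ is bounded, then $g_R^*<0$ and $g^*<0$. On the other hand, for every $K$, if $|B|/l\to0$ and a fraction at least $\zeta$ of the leaves lie in clusters of size $o(\log(l/|B|))$, then $g_R^*\geq(1-\zeta)g_P^*$.
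\end{enumerate}
\end{Theorem}

Part (\ref{MR:iff}) is proved in Propositions \ref{prop:direct} and \ref{prop:necessary}, and part (\ref{MR:bit}) in Proposition \ref{prop:bit}. Part (\ref{MR:height}) follows from Corollary \ref{cor:height} and Proposition \ref{prop:ternary}; the precise form of its sharpness is Proposition \ref{prop:sharp}. Part (\ref{MR:decay}) follows from Propositions \ref{prop:ternary} and \ref{prop:thin}. For bounded height, parts (\ref{MR:iff}) and (\ref{MR:height}), together with Proposition \ref{prop:direct}, recover the condition $z=1$ of \cite{TTW:08}.

\section{Error Bounds and Rounding Schemes}\label{sect:Rounding}

In this section, we convert rounding schemes into detection strategies, and conversely. We begin with the local test.

\begin{Lemma}\label{lemma:local}
For every $\epsilon\in(0,D)$, there is an $\eta>0$ such that, for all $m\geq1$, some test based on the messages of $m$ leaves raises an alarm with $\P_0$-probability at most $e^{-\eta m}$, and is silent with $\P_1$-probability at most $e^{-(D-\epsilon)m}$.
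\end{Lemma}
\begin{IEEEproof}
Choose $\gamma\in\Gamma$ with $\KLD{\P_0^\gamma}{\P_1^\gamma}>D-\epsilon$, and let $\Lambda_i=\log\ddfrac{\P_0^\gamma}{\P_1^\gamma}(\gamma(X_i))$. Raise an alarm iff $\sum_i\Lambda_i<(D-\epsilon)m$. The second bound is Markov's inequality, since $\E_1e^{\Lambda_i}=1$. The first is the Chernoff bound, since $\E_0e^{s(D-\epsilon-\Lambda_i)}<1$ for small $s>0$.
\end{IEEEproof}

Suppose that $J$ disjoint groups of leaves run this test, and that the root accepts only if the silent groups contain at least $l'$ leaves. A union bound over the set of silent groups gives
\begin{equation}\label{eq:typeII}
\P_1(Y_f=0)\leq2^Je^{-(D-\epsilon)l'}.
\end{equation}

\begin{Proposition}\label{prop:direct}
If (\ref{eq:crit}) holds, then $\delta_n\to0$ and $g_R^*=g_P^*$.
\end{Proposition}
\begin{IEEEproof}
We have $l\rho_K(T,1)\geq\sum_vm(v)e^{-m(v)}$. So, for every $M$, the clusters of size at most $M$ contain $o(l)$ leaves, and $|A|\leq l/M+o(l)$. Hence $\delta_n\to0$.

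Fix a small $\epsilon>0$, take $\eta$ from Lemma \ref{lemma:local}, and choose schemes with $\E^\eta[W_f]=o(l)$. Let $\xi_v$ indicate an alarm in the test based on the cluster of $v$. Each node transmits $W_v$, and the root accepts iff $W_f\leq\epsilon l$. By monotonicity and Markov's inequality, the Type I error probability tends to zero. Since $w(\xi)\leq W_f$, the bound (\ref{eq:typeII}) applies with $J=|A|=o(l)$ and $l'=(1-\epsilon)l$. Let $\epsilon\to0$ and use (\ref{eq:basic}).
\end{IEEEproof}

For the converse, define a \emph{$K$-ary rule} to be a collection of functions by which each non-leaf node $v$ computes one of $K$ symbols $y_v$ from $\xi_v$ and $(y_u)_{u\in C(v)}$, the symbol at the root being ``accept'' or ``reject''.

\begin{Lemma}\label{lemma:rule}
Suppose that a $K$-ary rule accepts a nonempty set $S$ of patterns, each of weight at most $\tau l$. Then some $K$-level rounding scheme has $W_f\leq\tau l$ on $S$. In particular, $\rho_K(T,\eta)\leq\tau+\P^\eta(\xi\notin S)$.
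\end{Lemma}
\begin{IEEEproof}
For each symbol $y$ that $v$ can produce, let $\theta_v(y)$ be the largest weight, counted below $v$, of a pattern with $y_v=y$. Let $\Theta_v$ be the set of these numbers. The all-ones pattern shows that $l(v)\in\Theta_v$. Given $\xi$, replace its part below each $u\in C(v)$ by a heaviest pattern that gives the same $y_u$. This does not change $y_v$, so $m(v)\xi_v+\sum_{u\in C(v)}\theta_u(y_u)\leq\theta_v(y_v)$. By induction, $W_v\leq\theta_v(y_v)$ for all $v$.
\end{IEEEproof}

The next lemma is proved in the Appendix. For a law $\Q$ of $X$, we write $\Q^\gamma$ for the law of $\gamma(X)$.

\begin{Lemma}\label{lemma:tilt}
\begin{enumerate}[(a)]
\item For every $\eta>0$, there are a probability measure $\Q\leq e^\eta\P_0^X$ and a number $D_\eta<D$ such that $\KLD{\Q^\gamma}{\P_1^\gamma}\leq D_\eta$ for all $\gamma\in\Gamma$. They can be chosen so that $D_\eta\to0$ as $\eta\to\infty$.
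\item For each $\eta \geq 0$, the second moment of $\log\ddfrac{\Q^\gamma}{\P_1^\gamma}$ under $\Q^\gamma$ is bounded, uniformly over all measurable $\gamma$ and all probability measures $\Q\leq e^\eta\P_0^X$.
\end{enumerate}
\end{Lemma}

\begin{Proposition}\label{prop:converse}
Suppose that $\delta_n\to0$. Fix $\eta>0$, $\tau\in\mathbb R$, and $G>D-\tau(D-D_\eta)$. For all large $n$, if $\beta_R^*(T_n)<e^{-Gl}$, then some $K$-level rounding scheme satisfies
$$
\P^\eta(W_f\leq\tau l)\geq(1-\alpha)/2.
$$
If $z=1$, the same holds with $\beta^*$ in place of $\beta_R^*$.
\end{Proposition}
\begin{IEEEproof}
Write $G=D-\tau(D-D_\eta)+2\epsilon$, and fix an admissible strategy with Type II error probability below $e^{-Gl}$. For $v\in A$, let $\mu_{j,v}$ be the joint law under $H_j$ of the messages from the cluster of $v$. Let $\nu_v^1$ be their law when the observations are i.i.d.\ with the law $\Q$ of Lemma \ref{lemma:tilt}. With $p_v=e^{-\eta m(v)}$, we have $p_v\nu_v^1\leq\mu_{0,v}$. Therefore
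$$
\mu_{0,v}=p_v\nu_v^1+(1-p_v)\nu_v^0
$$
for a probability measure $\nu_v^0\leq c\mu_{0,v}$, where $c=1/(1-e^{-\eta})$.

Draw $Z_v^0\sim\nu_v^0$ and $Z_v^1\sim\nu_v^1$ for every $v\in A$. Draw also the vector $X'$ of non-leaf observations from its $H_0$-law; it is empty for a relay strategy. All draws are independent, and $\omega$ denotes their collection. For a pattern $\xi$, let $Z^\xi=((Z_v^{\xi_v})_{v\in A},X')$. If $\xi\sim\P^\eta$ is independent of $\omega$, then $Z^\xi$ has the $H_0$-law of the inputs to the non-leaf nodes.

Let $L_v^i=\log\ddfrac{\nu_v^i}{\mu_{1,v}}(Z_v^i)$, let $L'$ be the log-likelihood ratio of $X'$ for $H_0$ against $H_1$, and put
$$
\Delta=(L')^++\sum_{v\in A}\Big[\big(L_v^0-Dm(v)\big)^++\big(L_v^1-D_\eta m(v)\big)^+\Big].
$$
The variable $L_v^1$ is a sum of $m(v)$ independent terms with means at most $D_\eta$ and, by Lemma \ref{lemma:tilt}, bounded variances. So $\E(L_v^1-D_\eta m(v))^+=O(\sqrt{m(v)})$. The same reasoning applies to $\log\ddfrac{\mu_{0,v}}{\mu_{1,v}}$ under $\mu_{0,v}$, with $D$ in place of $D_\eta$. Since $\nu_v^0\leq c\mu_{0,v}$, it gives $\E(L_v^0-Dm(v))^+\leq\log c+O(\sqrt{m(v)})$. Moreover, $\sum_v\sqrt{m(v)}\leq l\sqrt{\delta}$, and $\E(L')^+=O(n-l)$ if $X'$ is present. Hence $\E\Delta=o(l)$, uniformly over strategies.

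Fix $\xi$ with $w(\xi)>\tau l$. On the event $\{\Delta\leq\epsilon l\}$, the log-density of the law of $Z^\xi$ with respect to the $H_1$-law, evaluated at $Z^\xi$, is at most
$$
Dl-(D-D_\eta)w(\xi)+\epsilon l\leq(G-\epsilon)l.
$$
By a change of measure, the probability that $\Delta\leq\epsilon l$ and $Z^\xi$ is accepted is at most $e^{-\epsilon l}$. There are only $2^{|A|}=e^{o(l)}$ patterns. So, with probability $1-o(1)$, $\omega$ is such that \emph{every} $\xi$ for which $Z^\xi$ is accepted has $w(\xi)\leq\tau l$.

The average over $\omega$ of $\P^\eta(Z^\xi\text{ is accepted})$ is at least $1-\alpha$. For large $n$, we can therefore fix an $\omega$ with the preceding property, for which this probability is at least $(1-\alpha)/2$. With $\omega$ fixed, the strategy is a $K$-ary rule, and Lemma \ref{lemma:rule} applies.
\end{IEEEproof}

\section{Optimal Error Exponent}\label{sect:Optimal}

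We first show that long paths waste the information in small clusters. We then complete the proof of Theorem \ref{thm:Main}(\ref{MR:iff}), and study binary and ternary messages in turn.

\subsection{Sub-exponential Decay of Error Probabilities}

Let each non-leaf node $v\notin B$ select one element of $C(v)$. The selected arcs divide the non-leaf nodes into $|B|$ disjoint directed paths, which we call \emph{chains}. The following lemma is proved in the Appendix.

\begin{Lemma}\label{lemma:thin}
Let $U\subset A$ be a set of nodes with $m(v)\leq M$, and let $m(U)=\sum_{v\in U}m(v)$. For every $K$-level rounding scheme, every $\eta>0$, and every integer $r\geq K$,
$$
\E^\eta\big(m(U)-W_f\big)^+\leq\frac Kr\,m(U)+4|B|M\big(2Ke^{\eta M}\big)^r\log r.
$$
\end{Lemma}

\begin{Proposition}\label{prop:thin}
Suppose that $\lambda_n=\log(l/|B|)\to\infty$, that $M_n=o(\lambda_n)$, and that for large $n$ at least $\zeta l$ leaves lie in clusters of size at most $M_n$. Then
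$$
\liminf_{n\to\infty}\frac1l\log\beta_R^*(T_n)\geq(1-\zeta)g_P^*.
$$
\end{Proposition}
\begin{IEEEproof}
We may assume that $M=M_n\to\infty$. Mark the leaves in clusters of size at most $M$. Cut each chain into segments, closing a segment as soon as its clusters contain at least $M$ marked leaves. There are at most $l/M+|B|=o(l)$ segments, each with at most $2M$ marked leaves. Contract every segment to a single node. The new tree $T'$ can simulate $T$, has $\delta'\to0$, and has $|B'|\leq|B|$.

Let $M'=\sqrt{M\lambda}$, and let $U$ be the set of nodes of $T'$ whose clusters have size between 1 and $M'$. At most $l/M'$ clusters are larger, and they contain at most $2Ml/M'=o(l)$ marked leaves. So $m(U)\geq(\zeta-o(1))l$. For fixed $\eta$ and $r$, the last term in Lemma \ref{lemma:thin}, applied to $T'$, is at most $le^{-\lambda+O(M')}=o(l)$. Since $r$ is arbitrary, $\P^\eta(W_f\leq\tau l)\to0$ for every $\tau<\zeta$, uniformly over schemes. By Proposition \ref{prop:converse}, $\beta_R^*(T')\geq e^{-Gl}$ for large $n$, whenever $G>D-\tau(D-D_\eta)$. Let $\eta\to\infty$ and $\tau\uparrow\zeta$.
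\end{IEEEproof}

\begin{Corollary}\label{cor:tandem}
For every $K$, we have $g^*=0$ for a tandem in which all sensors make observations. We also have $g^*=g_R^*=0$ for the comb of Example \ref{eg:comb} if $m=o(\log L)$, although $z=1$ when $m\to\infty$.
\end{Corollary}
\begin{IEEEproof}
Move every non-leaf observation to a new leaf attached to the same node, and let all leaves transmit their raw observations. This can only help. Proposition \ref{prop:thin} applies, with $\Gamma$ consisting of the identity map, $|B|=1$, and $\zeta=1$.
\end{IEEEproof}

\subsection{A Necessary Condition for Matching the Parallel Configuration}

\begin{Proposition}\label{prop:necessary}
\begin{enumerate}[(a)]
\item If $\delta_n\to0$ and $g_R^*=g_P^*$, then (\ref{eq:crit}) holds.
\item If $z=1$, then $g^*=g_P^*$ iff (\ref{eq:crit}) holds.
\item If Assumption \ref{assumpt:Loss} holds and $g_R^*=g_P^*$, then $\delta_n\to0$.
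\end{enumerate}
\end{Proposition}
\begin{IEEEproof}
(a) Fix $\eta,\tau>0$ and an integer $k\geq2$, and put $\kappa=(1-\alpha)/2$ and $M=\eta^{-1}\log k$. Since $D-\tau(D-D_\eta)<D$, Proposition \ref{prop:converse} gives, for large $n$, a scheme with $\P^\eta(W_f\leq\tau l)\geq\kappa$. Consider the rule that replaces $\xi_v$ by 0 whenever $m(v)<M$, runs this scheme, and accepts iff $W_f\leq\tau l$. Its acceptance set $S$ is decreasing, satisfies $\P^\eta(S)\geq\kappa$, and contains only patterns of weight at most $(\tau+M\delta)l$.

Take the coordinatewise maximum of $k$ independent samples from $\P^{2\eta}$. If $m(v)\geq M$, its $v$th coordinate is 1 with probability at most $ke^{-2\eta m(v)}\leq e^{-\eta m(v)}$. So the maximum lies in $S$ with probability at least $\kappa$, and when it does, all $k$ samples lie in $S$. Hence $\P^{2\eta}(S)\geq\kappa^{1/k}$, and Lemma \ref{lemma:rule} yields
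$$
\rho_K(T_n,2\eta)\leq\tau+M\delta_n+1-\kappa^{1/k}.
$$
Let $n\to\infty$, and then $\tau\to0$ and $k\to\infty$.

(b) If $g^*=g_P^*$, the proof of (a) applies without change. For the other direction, Proposition \ref{prop:direct} and (\ref{eq:basic}) give $g^*\leq g_P^*$. The conclusion of Proposition \ref{prop:converse} is impossible for $\tau<0$, which gives $g^*\geq g_P^*$.

(c) Suppose that $\delta_n\geq c>0$ along a subsequence. Passing to a further subsequence, we have either $|B|/l\to0$, or $|B|\geq c'l$ with $c'>0$. In the first case, at least $cl/2$ clusters have size at most $2/c$, and Proposition \ref{prop:thin} gives $g_R^*>g_P^*$.

In the second case, we argue as in \cite[Proposition 4]{TTW:08}. At least $c'l/2$ nodes of $B$ have between 2 and $2/c'$ leaves. Let these nodes, and all leaves not below them, report directly to the root; this can only help. The log-likelihood ratio at the root, for $H_0$ against $H_1$, is then a sum of independent terms. Under $H_0$, its mean is at most $(D-c'')l$ for some $c''>0$, by Assumption \ref{assumpt:Loss}. Its variance is $O(l)$, by Lemma \ref{lemma:tilt}(b) applied to blocks of at most $2/c'$ observations. Chebyshev's inequality and a change of measure give $\beta_R^*\geq e^{-(D-c'')l-o(l)}$, so that again $g_R^*>g_P^*$.
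\end{IEEEproof}

\subsection{One-Bit Messages}

\begin{Proposition}\label{prop:bit}
We have $\rho_2(T_n,\eta)\to0$ for every $\eta>0$ iff $\Psi(T_n)\to0$.
\end{Proposition}
\begin{IEEEproof}
The ``only if'' part is proved in the Appendix. Suppose that $\Psi(T_n)\to0$, and fix $\eta>0$. Choose thresholds with $\sum_vt_v=o(l)$, and positive numbers $\epsilon_n\to0$, such that $\Phi_t(x)\leq\epsilon_n$ for all but $o(l)$ leaves. Call the cluster of $v$, and its leaves, \emph{good} if they satisfy this inequality and $t_v<m(v)$. All but $o(l)$ leaves are good. A good leaf satisfies
$$
b_*\leq b_1\leq m(v_1),\qquad\text{where } b_*=(\log2)/\epsilon_n\to\infty.
$$
For a good leaf $x$ and a node $v=v_j$, $j\geq1$, on its path, define
$$
\psi_v(x)=b_1\cdots b_j\Big(\frac\eta2-\sum_{i=1}^j\frac{\log(l(v_i)/l(v_{i-1}))}{b_1\cdots b_i}\Big).
$$
For large $n$, this is at least $\eta b_1\cdots b_j/4$.

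For $u\in C(v)$, let $b(u)=1+\lfloor t_v/l(u)\rfloor$. Call $u$ \emph{small} if $l(u)\leq t_v$, and \emph{large} otherwise. Define recursively
$$
q_v=e^{-\eta m(v)/2}\,\mathbf 1\{\text{$v$ has a good cluster}\}+\sum_{u\in C(v)}q_u^{b(u)}.
$$
We claim that
\begin{equation}\label{eq:q}
l(v)q_v\leq\sum_{x\text{ good, below }v}e^{-\psi_v(x)}.
\end{equation}
Indeed, a leaf $x$ in a good cluster of $v$ has $e^{-\psi_v(x)}=l(v)e^{-\eta b_1/2}\geq l(v)e^{-\eta m(v)/2}$. For $u\in C(v)$, the induction hypothesis and Jensen's inequality give
$$
l(v)q_u^{b(u)}\leq\frac{l(v)}{l(u)}\sum_xe^{-b(u)\psi_u(x)}=\sum_xe^{-\psi_v(x)},
$$
where the sums are over the good leaves below $u$. This proves (\ref{eq:q}). It follows that $q_v\leq e^{-\eta b_*/4}$ for all $v$. Since $b(u)\geq2$ at every small node, it also follows that
\begin{equation}\label{eq:qsum}
\sum_{u\text{ small}}l(u)q_u\leq l\sum_{i\geq0}e^{-\eta2^ib_*/4}=o(l).
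\end{equation}

Consider the following binary rule. Node $v$ sets $y_v=1$ iff its cluster is good and $\xi_v=1$, or $y_u=1$ for some large $u\in C(v)$, or
\begin{equation}\label{eq:third}
\sum_{u\in C(v)\text{ small}}l(u)y_u>\tau_v:=4t_v+\sum_{u\in C(v)\text{ small}}l(u)q_u.
\end{equation}
We show by induction that $\P^\eta(y_v=1)\leq q_v^2$. We may ignore predecessors with $q_u=0$, and assume that some small one remains. Let $\theta$ be the minimum of $\log(1/q_u)/l(u)$ over the small $u\in C(v)$, attained at $u^*$. For each such $u$,
$$
\E^\eta e^{\theta l(u)y_u}\leq1+q_u^2\,\theta l(u)e^{\theta l(u)}\leq e^{\theta l(u)q_u}.
$$
So (\ref{eq:third}) has probability at most $e^{-4\theta t_v}\leq q_{u^*}^{2b(u^*)}$, because $b(u^*)\leq2t_v/l(u^*)$. Thus $\P^\eta(y_v=1)$ is at most the sum of the squares of the terms that define $q_v$, and hence at most $q_v^2$.

Let the root accept iff $y_f=0$. By induction, if $y_v=0$, the alarms of good clusters below $v$ have weight at most the sum of $\tau_{v'}$ over the nodes $v'$ below $v$. By (\ref{eq:qsum}), every accepted pattern therefore has weight $o(l)$. Since $q_f\to0$, Lemma \ref{lemma:rule} completes the proof.
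\end{IEEEproof}

\begin{Corollary}\label{cor:height}
If $\delta_n\min\{h_n,\log n\}\to0$, then $\Psi(T_n)\to0$, and $g_R^*=g_P^*$ for every $K\geq2$.
\end{Corollary}
\begin{IEEEproof}
Fix $\epsilon\in(0,1)$. Let $m$ be the size of the cluster containing a leaf, and note that the average of $1/m$ over the leaves is $\delta$. The choice $t_v=\epsilon m(v)$ gives $\Phi_t\leq(\log l)/(\epsilon m)$, so
\begin{equation}\label{eq:psi1}
\Psi\leq\epsilon+\delta(\log l)/\epsilon.
\end{equation}
For a second bound, let $\kappa=\epsilon/h$, let the $U_v$ be independent and uniform on $(0,1)$, and put
$$
t_v=\epsilon m(v)+l(v)\min\{1,(\kappa/U_v)^2\}.
$$
The minimum has mean at most $2\kappa$, and $\sum_vl(v)\leq hl$ over the non-leaf nodes, so $\E\sum_vt_v\leq3\epsilon l$. Along the path of a given leaf, let $d_j=l(v_j)/l(v_{j-1})$ and $\pi_j=\min\{1,\kappa\sqrt{d_j}\}$. The $b_j$ are independent, $b_j\geq\max\{1,\kappa^2d_j\}$, and $b_j\geq2$ with probability at least $\pi_j$. Also, $b_1\geq\epsilon m$. Using $\log d_j\leq\sqrt{d_j}$, we get $(\log d_j)/b_j\leq\pi_j/\kappa$. Hence the terms of (\ref{eq:Phi}) with $j\geq2$ have expected sum at most
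$$
\frac1{\kappa\epsilon m}\sum_{j\geq2}\pi_j\prod_{2\leq i<j}\Big(1-\frac{\pi_i}2\Big)\leq\frac2{\kappa\epsilon m}.
$$
The first term is at most $(\log b_1+2\log(1/\kappa))/b_1\leq(\epsilon m)^{-1/2}+1/(\kappa\epsilon m)$. Averaging over the leaves, we obtain
\begin{equation}\label{eq:psi2}
\Psi\leq3\epsilon+3h\delta/\epsilon^2+\sqrt{\delta/\epsilon}.
\end{equation}
Together, (\ref{eq:psi1}) and (\ref{eq:psi2}) show that $\Psi(T_n)\to0$. Now use Propositions \ref{prop:bit} and \ref{prop:direct}, and $\rho_K\leq\rho_2$.
\end{IEEEproof}

In \cite{TTW:08}, relays are only guaranteed to have 1-bit log-likelihood ratio quantizers at their disposal. These suffice here too, by the usual person-by-person argument \cite{Tsi:93}. For $G<D$, our 1-bit strategies can make $\P_0(Y_f=1)+e^{Gl}\P_1(Y_f=0)$ tend to zero. With all other rules fixed, this cost is affine in $(\P_0(Y_v=1),\P_1(Y_v=1))$. So the rule at $v$ can be replaced by such a quantizer, whose output the successor may complement or ignore, without increasing the cost. We do this at every node, starting from the bottom.

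\subsection{Ternary Messages}

A \emph{bundle at $v$} is the set of leaves below some of the immediate predecessors of $v$. The next lemma, proved in the Appendix, carries out the idea of Example \ref{eg:binary} in a general tree.

\begin{Lemma}\label{lemma:ternary}
Let $\epsilon\in(0,1)$, $N\geq1$, $R=1+3\chi/\epsilon$, and $q\leq R^{-4}$.
\begin{enumerate}[(a)]
\item If $l>N$, the leaves can be partitioned into at most $3\chi l/N$ bundles of size at most $N$.
\item Let $\cP_0$ be a family of disjoint bundles of size at most $N$, each of which provides a bit (alarm or silence) at its node. There is a way of combining these bits with ternary messages such that, whenever the root accepts, the alarming bundles contain at most $\epsilon l$ leaves. If the bits are independent, and each $S\in\cP_0$ alarms with probability at most $q|S|/N$, then the root rejects with probability at most $qR$.
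\end{enumerate}
\end{Lemma}

\begin{Proposition}\label{prop:ternary}
Let $K\geq3$. If $\delta_n\log(1+\chi_n)\to0$, then $g_R^*=g_P^*$. If $\chi_n$ is bounded, then $g_R^*<0$ and $g^*<0$.
\end{Proposition}
\begin{IEEEproof}
For the first claim, choose integers $N=N_n$ with $N/\log(1+\chi_n)\to\infty$ and $N\delta_n\to0$. Split each cluster into groups of exactly $N$ leaves, leaving out at most $N|A|=o(l)$ leaves in all. Fix a small $\epsilon>0$, let each group run the test of Lemma \ref{lemma:local}, and apply Lemma \ref{lemma:ternary}(b) with $q=e^{-\eta N}$. Since $qR^4\to0$, the Type I error probability tends to zero. The bound (\ref{eq:typeII}) applies with $J\leq l/N=o(l)$ and $l'=(1-\epsilon-o(1))l$. Let $\epsilon\to0$.

For the second claim, we first show that a bundle of size $s$ can run a ternary test whose two error probabilities tend to zero as $s\to\infty$, whatever its shape. Starting at its node, descend within the bundle by always moving to a predecessor with the most leaves. If the in-degrees encountered are $d_1,d_2,\ldots$, then $s\leq\prod_id_i\leq2^{\sum_i(d_i-1)}$. So at least $\log_2s$ branches join this path. Choose $\gamma\in\Gamma$ and a set $F$ with $p_1=\P_1^\gamma(F)>p_0=\P_0^\gamma(F)$. Let each branch supply the bit $\mathbf 1\{\gamma(X)\in F\}$ of one of its leaves. The nodes on the path read these bits in order, and run a test of the type used in \cite{Cov:69,Kop:75}: they raise an alarm iff one of $\lceil jp_1^{-j}\rceil$ consecutive blocks of $j$ bits consists entirely of ones. Three states suffice, recording an earlier success, an unbroken current block, or a broken one. The error probabilities are at most $2j(p_0/p_1)^j$ and $e^{-j}$, and we can let $j\to\infty$ with $s$.

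Let $\bar\chi=\sup_n\chi_n$ and $\epsilon=1/4$, so that $R\leq\bar R=1+12\bar\chi$. Choose $q'\in(0,2^{-16\bar\chi}]$ such that $q=6\bar\chi q'$ satisfies $q\bar R^4\leq\alpha$. Fix $N$ so large that every bundle of size at least $N/(6\bar\chi)$ has a test with both error probabilities at most $q'$. In the partition of Lemma \ref{lemma:ternary}(a), such bundles contain at least $l/2$ leaves. Take them as $\cP_0$. By Lemma \ref{lemma:ternary}(b), the resulting strategy is admissible, and it accepts only if at least $l/(4N)$ bundles are silent. Its Type II error probability is therefore at most $2^{3\bar\chi l/N}(q')^{l/(4N)}\leq2^{-\bar\chi l/N}$. Finally, $n-l\leq\bar\chi l$, so $z>0$, and (\ref{eq:basic}) gives $g^*<0$.
\end{IEEEproof}

\subsection{Discussion of the Sufficient Conditions}

We now show that the height conditions in Theorem \ref{thm:Main}(\ref{MR:height}) cannot be relaxed.

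\begin{Proposition}\label{prop:sharp}
Let positive integers $\bar h_n$ and positive numbers $\bar\delta_n\to0$ be given. Put $s_n=\min\{\bar h_n,\log n\}$ if $K=2$, and $s_n=\log\min\{\bar h_n,n\}$ if $K\geq3$. Suppose that $\liminf_n\bar\delta_ns_n>0$. Then there are trees $T_n$ which, for large $n$, have height at most $\bar h_n$ and at most $\bar\delta_nn$ non-leaf nodes, and for which $g^*>g_P^*$ and $g_R^*>g_P^*$.
\end{Proposition}
\begin{IEEEproof}
Let $m=\lceil4/\bar\delta_n\rceil=O(s_n)$. If $K=2$, take the tree of Example \ref{eg:binary} with $H=\min\{\bar h_n-2,\lfloor\frac12\log_2n\rfloor\}$, so that $m=O(H)$. If $K\geq3$, take the comb with $L=\min\{\bar h_n-1,\lfloor\sqrt n\rfloor\}$, so that $m=O(\log L)$. In either case, this tree has $o(n)$ nodes. Attach as many copies of it as possible to a root, and attach the remaining $o(n)$ nodes to the root as leaves. There are at most $2n/m+1\leq\bar\delta_nn$ non-leaf nodes. So $z=1$, and it suffices to show that (\ref{eq:crit}) fails.

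Let $K=2$, and suppose that $\sum_vt_v=o(l)$. At most $2\sum_vt_v$ leaves lie below a node with $t_v\geq l(v)/2$. For every other leaf in a copy, $b_1\leq m$, and $b_j=1$ on the $H$ arcs of the binary tree. Thus $\Phi_t\geq(H\log2)/m$, which is bounded away from zero. So $\Psi(T_n)\not\to0$, and Proposition \ref{prop:bit} applies.

Let $K\geq3$. Choose a fixed $\eta>0$ such that $e^{2K\eta m}\leq\sqrt L$ for large $n$. Apply Lemma \ref{lemma:thin} to the non-leaf nodes of the combs, with $M=m$ and $r=2K$. Since $|B|m\leq l/L$, we obtain $\rho_K(T_n,\eta)\geq1/2-o(1)$.
\end{IEEEproof}

For particular trees, the path sum can give much more than the height condition does.

\begin{Corollary}\label{cor:regular}
Let $T_n$ be a complete $d_n$-ary tree, and let Assumption \ref{assumpt:Loss} hold. For $K=2$, we have $g_R^*=g_P^*$ iff $d_n/\log\log n\to\infty$. For $K\geq3$, we always have $g_R^*<0$, and $g_R^*=g_P^*$ iff $d_n\to\infty$.
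\end{Corollary}
\begin{IEEEproof}
Here $\delta=1/d$ and $\chi\leq2$. So $d\to\infty$ is necessary, and the case $K\geq3$ follows from Proposition \ref{prop:ternary}. For $K=2$ and $d\to\infty$, we must show that $\Psi\to0$ iff $\log h=o(d)$.

Suppose that $\log h=o(d)$. Take $t_v=\sqrt d$ on the lowest non-leaf level, $t_v=l(v)/d$ on the next $\lceil\log_2h\rceil$ levels (or as many as exist), and $t_v=0$ elsewhere. Then $\sum_vt_v=o(l)$ and $\Phi_t\leq3(\log d)/\sqrt d$.

Conversely, suppose that $\sum_vt_v\leq\epsilon_nl$ with $\epsilon_n\to0$, and that $\Phi_t\leq1$ for all but $o(l)$ leaves. The average of $\sum_jt_{v_j}/l(v_j)$ over the leaves is at most $\epsilon_n$, so some leaf has both $\Phi_t\leq1$ and $\sum_jt_{v_j}/l(v_j)\leq2\epsilon_n$. Since $b_j\leq\exp(dt_{v_j}/l(v_j))$, we get $he^{-2\epsilon_nd}\log2\leq1$.
\end{IEEEproof}

By contrast, the Bayesian error probability with 1-bit messages decays sub-exponentially whenever the degree is sub-polynomial in $n$ \cite{KanMon:11}.

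\section{Conclusion}\label{sect:Conclusion}

We have characterized the tree sequences, of any height, that attain the Neyman-Pearson exponent of the parallel configuration. The condition depends neither on $\alpha$ nor on the distributions of the observations. It does depend on the message alphabet: passing from two symbols to three increases the permissible height exponentially. In a tandem, no finite alphabet gives exponential decay.

Two questions remain open. For $K\geq3$, our necessary and sufficient condition is stated in terms of $\rho_K$. We have not reduced it to a path sum, and we do not know whether it is the same for all $K\geq3$. Also, when the condition fails, we have only bounds on the optimal exponent, and have not determined its value in general.

\appendix

\subsection{Proof of Lemma \ref{lemma:tilt}}

(a) Let $\mathbb S_M$ be $\P_1^X$ conditioned on the event $\{\ud\P_1^X/\ud\P_0^X\leq M\}$, and let $c_M$ be the $\P_1^X$-probability of this event. Then $c_M\to1$ as $M\to\infty$, $\mathbb S_M\leq(M/c_M)\P_0^X$, and $\KLD{\mathbb S_M}{\P_1^X}=\log(1/c_M)$. The measure $\Q=(1-s)\P_0^X+s\mathbb S_M$ satisfies $\Q\leq(1+sM/c_M)\P_0^X$. By convexity and data processing,
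$$
\KLD{\Q^\gamma}{\P_1^\gamma}\leq(1-s)D+s\log(1/c_M),\qquad\gamma\in\Gamma.
$$
For a given $\eta$, take $M$ with $\log(1/c_M)<D$, and $s>0$ small. For large $\eta$, take $s=1$ and let $M\to\infty$ slowly with $\eta$.

(b) Let $\Lambda=\log\ddfrac{\P_0^X}{\P_1^X}(X)$ and $\Lambda'=\log\ddfrac{\Q^\gamma}{\P_1^\gamma}(\gamma(X))$. Then $\E_\Q\Lambda^2\leq e^\eta\E_0\Lambda^2$, $\E_\Q e^{-\Lambda'}\leq1$, and $\E_\Q e^{\Lambda'-\Lambda}\leq e^\eta\E_1e^{\Lambda'}=e^\eta$. These bound the second moments of the three terms on the right of $|\Lambda'|\leq|\Lambda|+(-\Lambda')^++(\Lambda'-\Lambda)^+$.

\subsection{Proof of Lemma \ref{lemma:thin}}

The increments $W_v-\sum_{u\in C(v)}W_u$ are at least $m(v)\xi_v$, and their sum over all non-leaf nodes is $W_f$. Fix a chain, and let $v_1,\ldots,v_L$ be its nodes in $U$, in order towards the root. Write $m_i=m(v_i)$, $\xi_i=\xi_{v_i}$, and $\Sigma=\sum_im_i$. Condition on all other coordinates of $\xi$, and write $\P$ for the resulting law.

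Let $V_i$ be the sum of the increments along the chain up to $v_i$, with $V_0=0$. It differs from $W_{v_i}$ by a constant, namely the sum of the values entering the chain up to that node. So $V_i$ is a function of $\xi_1,\ldots,\xi_i$ that takes at most $K$ values, and $V_i\geq V_{i-1}+m_i\xi_i$. Put $p=e^{-\eta M}$ and $s=p/(2K)$. It suffices to prove
\begin{equation}\label{eq:chain}
\E(\Sigma-V_L)^+\leq\frac Kr\Sigma+4Ms^{-r}\log r,
\end{equation}
since we can then remove the conditioning and sum over the $|B|$ chains.

Let $\tau$ be the smallest number with $\P(V_L\leq\tau)\geq1/r$, and let $\tilde\P=\P(\,\cdot\mid V_L\leq\tau)$. Let $d(\cdot\|\cdot)$ be the binary divergence, and let $p_i=\P(\xi_i=1)\geq p$. By the chain rule and convexity,
$$
\log r\geq\KLD{\tilde\P}{\P}\geq\sum_i\tilde\E\Big[d\big(\tilde\P(\xi_i=1\mid V_{i-1})\,\big\|\,p_i\big)\Big].
$$
Call $i$ \emph{exceptional} if some value $y$ satisfies $\tilde\P(V_{i-1}=y)\geq s^{r-1}/K$ and $\tilde\P(\xi_i=1\mid V_{i-1}=y)<p/2$. Since $d(q\|p_i)\geq(p_i-q)^2/(2p_i)\geq p/8$ for $q\leq p/2$, each exceptional index contributes at least $s^r/4$ to the sum. So there are at most $4s^{-r}\log r$ of them.

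For $j=0,\ldots,r$, let $\phi_i(j)$ be the largest value $y$ of $V_i$ with $\tilde\P(V_i\geq y)\geq s^j$. This is nondecreasing in both $i$ and $j$, with $\phi_0(j)=0$ and $\phi_L(j)\leq\tau$. Suppose that $i$ is not exceptional, and let $1\leq j\leq r$. Some value $y\geq\phi_{i-1}(j-1)$ has $\tilde\P(V_{i-1}=y)\geq s^{j-1}/K$. Then $\tilde\P(V_i\geq y+m_i)\geq s^{j-1}p/(2K)=s^j$, so
$$
\phi_i(j)\geq\phi_{i-1}(j-1)+m_i.
$$
As $\phi_{i-1}$ is monotone and takes at most $K$ values, $\phi_{i-1}(j-1)=\phi_{i-1}(j)$ for at least $r-K+1$ indices $j\in\{1,\ldots,r\}$. Hence $\sum_{j=1}^r\phi_i(j)$ increases by at least $(r-K+1)m_i$ at each non-exceptional $i$, and it never decreases. Therefore
$$
\tau\geq\Big(1-\frac{K-1}r\Big)\big(\Sigma-4Ms^{-r}\log r\big).
$$
Finally, $\P(V_L<\tau)<1/r$, so $\E(\Sigma-V_L)^+\leq\Sigma/r+(\Sigma-\tau)^+$. This gives (\ref{eq:chain}).

\subsection{Proof of the ``Only If'' Part of Proposition \ref{prop:bit}}

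By a diagonal argument, there are numbers $\eta=\eta_n\to0$ and 2-level schemes with $\E^\eta[W_f]=o(l)$. Let $\theta_v$ be the value of $W_v$ at $\xi=0$, so that $W_v\in\{\theta_v,l(v)\}$. Put $t_v=\theta_v-\sum_{u\in C(v)}\theta_u\geq0$. Then $\sum_vt_v=\theta_f=o(l)$. Say that $v$ \emph{alarms} if $W_v>\theta_v$, and let $p_v$ be the probability of this event. Node $v$ alarms iff
$$
m(v)\xi_v+\sum_{u\in C(v)}(W_u-\theta_u)>t_v.
$$
We discard $o(l)$ leaves in three steps, and then bound a path sum for the others.

\emph{Step 1.} Delete every non-leaf node with $\E^\eta[W_v]>l(v)/4$, together with its subtree. Since $W_f$ is at least the sum of $W_v$ over the topmost such nodes, this discards at most $4\E^\eta[W_f]=o(l)$ leaves. From now on, we consider only surviving nodes. They satisfy $\theta_v\leq l(v)/4$ and $0<p_v\leq1/4$. With $\sigma_v=2t_v$, node $v$ alarms whenever the nodes of $C(v)$ that alarm have more than $\sigma_v$ leaves in total.

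Call $u\in C(v)$ \emph{small} if $l(u)\leq\sigma_v$. The total number of leaves of the small nodes of $C(v)$ that alarm has mean $\mu_v=\sum_{u\in C(v)\text{ small}}l(u)p_u$, and variance at most $\sigma_v\mu_v$. If $\mu_v>4\sigma_v$, Chebyshev's inequality gives $p_v>5/9$. Hence
\begin{equation}\label{eq:mu}
\mu_v\leq4\sigma_v.
\end{equation}

\emph{Step 2.} List the small nodes of $C(v)$ in nonincreasing order of $p_u^{1/l(u)}$. Cut the list into consecutive bins, closing a bin as soon as it has more than $\sigma_v$ leaves. Each bin has at most $2\sigma_v$ leaves. Discard the leaves in the first bin, and discard the cluster of $v$ if $m(v)\leq t_v$. In all, this removes at most $5\sum_vt_v=o(l)$ leaves.

To each remaining bin, assign the event $E$ that all nodes in the preceding bin alarm. We call $E$ a \emph{trigger at $v$}, of \emph{mass} $2\sigma_v$. By the ordering, every node $u$ in the bin satisfies
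\begin{equation}\label{eq:trigger}
\P^\eta(E)\geq p_u^{2\sigma_v/l(u)}.
\end{equation}
To each remaining cluster, assign the trigger $\{\xi_v=1\}$, of mass $m(v)$. Every trigger at $v$ forces $v$ to alarm, and its mass bounds the number of leaves in the bin or cluster to which it is assigned.

\emph{Step 3.} Call the root and the small nodes \emph{heads}. The head of $v$, and of the triggers at $v$, is the first head on the path from $v$ to $f$, possibly $v$ itself. The triggers with head $y$ force $y$ to alarm. They are independent, because they depend on disjoint sets of coordinates of $\xi$. So their probabilities sum to at most $-\log(1-p_y)\leq2p_y$. Discard every bin or cluster whose trigger has probability greater than its mass divided by $l(y)$, where $y$ is the head of the trigger. This removes at most $2p_yl(y)$ leaves for each head $y$. By (\ref{eq:mu}), the total is at most $2\E^\eta[W_f]+8\sum_v\sigma_v=o(l)$.

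Now let $x$ be a leaf that was not discarded, in a cluster of size $m$. Let $f=y_0,y_1,\ldots,y_r$ be the heads on its path, from the top down, and let $a_i=\log(1/p_{y_i})>1$. For $i\geq1$, put $c_i=2\sigma_v/l(y_i)\geq2$, where $v$ is the immediate successor of $y_i$. The trigger $E$ assigned to the bin of $y_i$ has head $y_{i-1}$. By (\ref{eq:trigger}) and Step 3,
$$
e^{-c_ia_i}\leq\P^\eta(E)\leq\min\Big\{e^{-a_{i-1}},\ \frac{c_il(y_i)}{l(y_{i-1})}\Big\}.
$$
Multiplying the two bounds and using $\log c_i\leq c_ia_i$, we obtain
\begin{equation}\label{eq:rec}
\log\frac{l(y_{i-1})}{l(y_i)}\leq3c_ia_i-a_{i-1}.
\end{equation}
In the same way, the trigger of the cluster gives $e^{-\eta m}\leq\min\{e^{-a_r},m/l(y_r)\}$. So $\eta m>1$, and $a_r+\log l(y_r)\leq2\eta m+\log m$.

Define new thresholds $t'_v=12t_v+\sqrt\eta\,m(v)$, with $t_v$ as above, at all non-leaf nodes of the original tree. Their sum is $o(l)$. On the path of $x$, they give $b_1\geq\sqrt\eta\,m$, and $b_j\geq3c_i$ on the arc leaving $y_i$. Grouping the terms of (\ref{eq:Phi}) between consecutive heads, and telescoping by means of (\ref{eq:rec}), we get
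$$
\sqrt\eta\,m\,\Phi_{t'}(x)\leq\log l(y_r)+\sum_{i=1}^r\frac{\log(l(y_{i-1})/l(y_i))}{\prod_{k=i}^r(3c_k)}\leq\log l(y_r)+a_r\leq2\eta m+\log m.
$$
Since $m>1/\eta$ and $\log m\leq2m^{1/4}$, it follows that $\Phi_{t'}(x)\leq2\eta^{1/2}+2\eta^{1/4}\to0$. Hence $\Psi(T_n)\to0$.

\subsection{Proof of Lemma \ref{lemma:ternary}}

(a) At each node $v$ with $l(v)>N$, consider the immediate predecessors $u$ with $l(u)\leq N$. Start with each of them as a separate group, and merge two groups as long as their union has at most $N$ leaves. The resulting bundles partition the leaves of the tree. At most one bundle at $v$ has size at most $N/2$, and there are at most $\chi l/N$ such nodes $v$. So the number of bundles is at most $(2+\chi)l/N\leq3\chi l/N$.

(b) Let $N_0=N$ and $N_i=R^iN_{i-1}$. Let $k\geq1$ be the first index with $N_k\geq l$. For $i=1,\ldots,k-1$, construct a partition $\cP_i$ as in (a), with $N_i$ in place of $N$, except that each member of $\cP_{i-1}$ at $v$ starts out as one group. Then $|\cP_i|\leq3\chi l/N_i$, and each member of $\cP_{i-1}$ lies in a member of $\cP_i$. We declare that a member of $\cP_i$ alarms iff it contains at least two alarming members of $\cP_{i-1}$. The root accepts iff no member of $\cP_{k-1}$ alarms.

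This can be done with ternary messages. Define the \emph{rank} of a non-leaf node $v$ as the first $i\geq1$ with $l(v)\leq N_i$. Nodes inside a bundle of $\cP_0$ are used only to produce its bit. Any other node $v$, of rank $i$, transmits the number of alarming members of $\cP_{i-1}$ located at nodes below $v$, truncated at two. To compute it, $v$ determines the state of the members of $\cP_1,\ldots,\cP_{i-1}$ located at $v$, in this order. Such a member of $\cP_j$ consists of members of $\cP_{j-1}$ at $v$, of subtrees of predecessors of rank $j$ that report the required counts, and (if $j=1$) of unused leaves. Node $v$ then adds the number of alarming members of $\cP_{i-1}$ at $v$ to the counts from its predecessors of rank $i$.

Suppose that the root accepts. Each alarming member of $\cP_0$ then lies, for some $1\leq i<k$, in an alarming member of $\cP_{i-1}$ that is contained in a silent member of $\cP_i$. A silent member contains at most one alarming member of the preceding family. So the alarming members of $\cP_0$ contain at most
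$$
\sum_{i=1}^{k-1}|\cP_i|N_{i-1}\leq3\chi l\sum_{i\geq1}R^{-i}=\epsilon l
$$
leaves.

Finally, we show by induction that each $S\in\cP_i$ alarms with probability at most $qR^{-2i}|S|/N_i$. This holds for $i=0$. If it holds for $i-1$, the expected number of alarming members of $\cP_{i-1}$ in $S$ is at most $qR^{2-i}|S|/N_i$. By independence, the probability of two or more is at most the square of this number. Since $|S|\leq N_i$ and $qR^4\leq1$, the square is at most $qR^{-2i}|S|/N_i$. The root therefore rejects with probability at most $qR^{2-k}l/N_k\leq qR$.

\end{document}
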